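\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sh}[1]{\mathscr{#1}}
\newcommand{\height}{\mathrm{Ht}}
\newcommand{\hh}{\widehat{h}_\Theta}

\title{Pencils, lattices, and heights}
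\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $J_f$ be the Jacobian of the curve $y^2=f(x)$, where $f(x)=x^{2g+1}+c_2x^{2g-1}+\dots+c_{2g+1}\in\Z[x]$. Laga and Thorne proved that, for $100\%$ of such $f$, every nonzero point $P\in J_f(\Q)$ has canonical height at least $(\frac{3g-1}{2}-\epsilon)\log\height(f)$. We improve this to
\[ \hh(P)\geq\left(\frac{5}{8}g^2+g-\epsilon\right)\log\height(f), \]
and obtain the constant $13/4$ when $g=1$. In particular, the `density 1' Lang--Silverman inequality holds with a constant independent of the genus: $\hh(P)\geq\frac{5}{32}\log|\Delta(f)|$.

The proof expresses $\hh(P)$ through the covolume of a lattice that is isotropic for a pencil of quadrics, and counts the pencils by means of an associated rank 2 bundle on the line.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.} Fix $g\geq1$. Let $\cF(X)$ be the set of polynomials
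\[ f(x)=x^{2g+1}+c_2x^{2g-1}+\dots+c_{2g+1}\in\Z[x] \]
with discriminant $\Delta(f)\neq0$ and $\height(f)=\max_i|c_i|^{1/i}\leq X$. We have $\#\cF(X)\asymp X^{g(2g+3)}$. A property holds for $100\%$ of $f$ if the proportion of $f\in\cF(X)$ having it tends to $1$ as $X\to\infty$.

Let $C_f$ be the smooth projective curve $y^2=f(x)$, with point at infinity $P_\infty$ and Jacobian $J_f$. The class $(g-1)P_\infty$ determines a symmetric theta divisor $\Theta$ on $J_f$, and hence a canonical height $\hh$. For $g=1$, this is $\hh(P)=\frac12\lim4^{-n}h(x([2^n]P))$.

Conjectures of Lang and Silverman \cite{Sil84} predict that a rational point generating a Zariski dense subgroup of an abelian variety has canonical height at least a constant multiple of the height of the variety. For elliptic curves, Hindry and Silverman \cite{HS88} deduced this from Szpiro's conjecture. Unconditional results are available if one discards a set of curves of density 0. The following is due to Laga and Thorne \cite[Theorem 1.4]{LT25}, and builds on their earlier work \cite{LT24}.

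\begin{theorem}[Laga--Thorne]\label{thm_LT}
Let $\epsilon>0$. For $100\%$ of $f$, every nonzero $P\in J_f(\Q)$ satisfies $\hh(P)\geq(\frac{3g-1}{2}-\epsilon)\log\height(f)$.
\end{theorem}

When $g=1$, Le Boudec \cite{LB19} had obtained the larger constant $7/4$ by counting solutions of a cubic congruence. We know of no better bounds in the literature. Since $|\Delta(f)|$ is usually of size $\height(f)^{2g(2g+1)}$, Theorem \ref{thm_LT} bounds $\hh(P)/\log|\Delta(f)|$ below by about $3/(8g)$, which tends to $0$ as the genus grows.

\paragraph{Results of this paper.} Our main theorem replaces the constant of Theorem \ref{thm_LT} by one that is quadratic in $g$. Define
\[ \kappa_1=\frac{13}{4},\qquad \kappa_g=\frac58g^2+g\quad(g\geq2). \]

\begin{theorem}\label{thm_main}
Let $g\geq1$ and $\epsilon>0$. For $100\%$ of $f$, every nonzero $P\in J_f(\Q)$ satisfies
\[ \hh(P)\geq(\kappa_g-\epsilon)\log\height(f). \]
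\end{theorem}

This is an improvement in every genus:
\[
\begin{array}{c|ccccc}
g&1&2&3&4&10\\ \hline
\text{previous constant}&7/4&5/2&4&11/2&29/2\\
\kappa_g&13/4&9/2&69/8&14&145/2
\end{array}
\]
As $|\Delta(f)|\ll\height(f)^{2g(2g+1)}$ and $\kappa_g>\frac{5}{32}\cdot2g(2g+1)$, we deduce:

\begin{corollary}
Let $g\geq1$. For $100\%$ of $f$, every nonzero $P\in J_f(\Q)$ satisfies $\hh(P)\geq\frac5{32}\log|\Delta(f)|$.
\end{corollary}

We also treat the naive height $h$ attached to the spinor co-ordinates of \cite{LT25} on the Kummer variety. The constant $g$ of \cite[Theorem 1.2]{LT25} becomes $\frac34g(g+2)$ for $g\geq2$, and $11/2$ for $g=1$.

\begin{theorem}\label{thm_naive}
Let $g\geq1$ and $\epsilon>0$. For $100\%$ of $f$, every nonzero $P\in J_f(\Q)$ satisfies $h(P)\geq(2\kappa_g-\frac12g(g+1)-\epsilon)\log\height(f)$.
\end{theorem}

One expects Theorem \ref{thm_main} to hold with any constant in place of $\kappa_g$. For $g=1$, Le Boudec conjectures a lower bound that is a power of $\height(f)$ \cite[Conjecture 1]{LB19}. We prove neither of these statements.

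\paragraph{Methods.} A point $P\in J_f(\Q)$ determines a quadratic space $V_P$ of dimension $2g+1$, a self-adjoint operator $T$ with characteristic polynomial $f$, and an isotropic subspace $F_P$ of dimension $g$. These constructions come from \cite{BG13,Tho14,Wan18}, and we use them in the form given in \cite[\S3]{LT25}. The space $V_P$ contains a unimodular $T$-stable lattice $L$. By the equidistribution theorem of \cite{LT24}, this lattice seldom has short vectors if $P\notin2J_f(\Q)$. Theorem \ref{thm_LT} is proved by applying this fact to one vector of $L$.

We use the whole sublattice $A=F_P\cap L$. For typical $f\in\cF(X)$, we show that
\begin{equation}\label{eq_intro}
\hh(P)=\log\covol A+\tfrac12g(g+1)\log X+O(1).
\end{equation}
A formula of this shape is suggested by Faltings' Riemann--Roch theorem \cite{Fal84}; we obtain the required uniformity from Tate's telescoping argument. Since $\covol A\gg1$, it already gives the constant $g(g+1)/2$.

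To go further we must count. The pair $(L,T)$ gives a pencil of quadrics in $2g+2$ variables that vanishes on a copy of $A$. Its off-diagonal block is a pair of $(g+2)\times g$ matrices. (Bhargava, Shankar, and Wang \cite{BSW22} use the analogous block for the orbits belonging to the trivial Selmer class.) This pair presents a free $\Q[x]$-module $E$ of rank $2$. Once the pair is fixed, $f$ is determined by a point of a bounded region in a translate of a lattice $\Lambda\subset\Sym^2E$ of rank $3g+3$.

The difficulty is that $\Lambda$ may be very skew, so that its points cannot be counted by volume. If $\Lambda$ has few short independent vectors, then multiplication by $x$ shows that none of them is very short. If it has many, we bound the remaining successive minima using a form of Freiman's lemma. In the second case, we check that the loss caused by any skewness of $A$ is offset by a fall in the number of pairs of matrices.

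There are about $X^{g^2+g}(\covol A)^4$ pairs of matrices, up to change of basis. Even a perfect count of the points of $\Lambda$ would therefore take this approach only as far as the constant $\frac34g^2+O(g)$.

\paragraph{Structure of this paper.} In \S\ref{sec_prelim} we collect some facts about lattices and quadratic spaces. In \S\ref{sec_height} we prove (\ref{eq_intro}). The counting argument occupies \S\ref{sec_count}. In \S\ref{sec_applications} we deduce Theorems \ref{thm_main} and \ref{thm_naive}.

\section{Lattices and quadratic spaces}\label{sec_prelim}

Throughout, $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. Implied constants may depend on $g$ and on the parameter $M$ introduced in \S\ref{subsec_formula}.

\subsection{Successive minima}

Let $\Gamma$ be a lattice of bounded rank $n$ in a Euclidean space, with successive minima $\lambda_1\leq\dots\leq\lambda_n$. Sublattices, torsion-free quotients, duals, and symmetric and exterior squares carry the induced norms. We use the following standard consequences of Minkowski's second theorem \cite{Cas59}.
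\begin{itemize}
\item We have $\covol\Gamma\asymp\prod_k\lambda_k$, and $\Gamma$ has a basis with $|v_k|\ll\lambda_k$. We call any such basis \emph{reduced}. It satisfies $|\sum t_kv_k|\asymp\max_k|t_k|\lambda_k$ for real $t_k$.
\item The number of vectors of length at most $R$ is $\asymp\prod_k\max(1,R/\lambda_k)$. The same upper bound holds for any ball of radius $R$.
\item The minima of $\Gamma^\vee$ are $\asymp\lambda_k^{-1}$, and those of $\Sym^2\Gamma$ are $\asymp\lambda_k\lambda_l$ $(k\leq l)$. We have $\covol\Sym^2\Gamma\asymp(\covol\Gamma)^{n+1}$ and $\covol\bigwedge^2\Gamma\asymp(\covol\Gamma)^{n-1}$.
\end{itemize}

\subsection{Products of subspaces}

The next lemma is a linear form of Freiman's inequality for sumsets in the plane \cite{Fre73}.

\begin{lemma}\label{lem_freiman}
Let $E$ be a free $\Q[x]$-module of rank $2$, and let $Y\subset E$ be a $\Q$-subspace of dimension $b$ that spans $E\otimes\Q(x)$. Then the products of pairs of elements of $Y$ span a subspace of $\Sym^2_{\Q[x]}E$ of dimension at least $3b-3$.
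\end{lemma}

\begin{proof}
Choose a basis $e_1,e_2$ of $E$ such that $Y\cap\Q[x]e_2\neq0$. Order monomials in $e_1,e_2,x$ first by the exponent of $e_1$, and then by that of $x$. The leading monomials of the nonzero elements of $Y$ are $x^ke_1$ $(k\in I)$ and $x^ke_2$ $(k\in I')$, where $I$ and $I'$ are nonempty and $|I|+|I'|=b$. The number of leading monomials of products is
\[ |I+I|+|I+I'|+|I'+I'|\geq(2|I|-1)+(b-1)+(2|I'|-1)=3b-3.\qedhere \]
\end{proof}

\subsection{Self-adjoint operators}\label{subsec_fspaces}

Let $k$ be $\Q$, $\Q_p$ or $\R$. Let $f\in k[x]$ be monic and separable of degree $2g+1$, with roots $\omega_1,\dots,\omega_{2g+1}$. Write $k[x]/(f)=k[\theta]$, and let $\tau:k[\theta]\to k$ be the coefficient of $\theta^{2g}$. Euler's formula states that $\tau(a)=\sum_ia(\omega_i)/f'(\omega_i)$.

An \emph{$f$-space} is a $k$-vector space $V$ with a nondegenerate symmetric bilinear form $(\cdot,\cdot)$ and a self-adjoint operator $T$ of characteristic polynomial $f$. A cyclic vector identifies $V$ with $k[\theta]$, in such a way that $T=\theta$ and $(v,w)=\tau(\alpha vw)$ for some $\alpha\in k[\theta]^\times$. Define polynomials of degree at most $2g$ by
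\[ N(v,w)=(v,\adj(x-T)w),\qquad N(v)=N(v,v). \]
Lagrange interpolation gives $N(v,w)(\theta)=\alpha vw$.

If $k=\Q$ or $\R$, we give $V_\R$ the Euclidean norm
\begin{equation}\label{eq_norm}
|v|^2=\sum_i\frac{|N(v)(\omega_i)|}{|f'(\omega_i)|}.
\end{equation}
This is the reduction covariant of \cite[\S2.5]{LT24}. In suitable co-ordinates on $V_\bC$, the operator $T$ is diagonal, the quadratic form is $\sum v_i^2$, and $|v|^2=\sum|v_i|^2$. Thus $T$ has operator norm $\max|\omega_i|$, and the bilinear form identifies $V_\R$ isometrically with its dual. In particular, a self-dual lattice has covolume $1$.

If $k=\Q$ or $\Q_p$ and $f$ has integral coefficients, let $V^\circ$ be the set of $v\in V$ for which $N(v)(\theta)$ lies in the maximal order of $k[\theta]$. This is a fractional ideal of the maximal order, and so a lattice.

\begin{lemma}\label{lem_sandwich}
Let $c$ be the index of $\Z[\theta]$ (or $\Z_p[\theta]$) in the maximal order, so that $c^2\mid\Delta(f)$. Any self-dual $T$-stable lattice $L\subset V$ satisfies $cV^\circ\subset L\subset V^\circ$.
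\end{lemma}

\begin{proof}
If $w\in L$, then $N(w)$ has integral coefficients, so $w\in V^\circ$. If also $v\in V^\circ$, then $(\alpha vw)^2=(\alpha v^2)(\alpha w^2)$ is integral, and hence so is $\alpha vw$. Therefore $(cv,w)=\tau(c\alpha vw)$ is integral for all $w\in L$, which gives $cv\in L$.
\end{proof}

\section{The canonical height as a covolume}\label{sec_height}

\subsection{The isotropic subspace attached to a point}\label{subsec_construction}

We recall a construction from \cite[\S\S3.1, 3.3]{LT25}, fixing a choice of sign. Keep $k$ and $f$ as in \S\ref{subsec_fspaces}. Let $\iota$ be the hyperelliptic involution of $C_f$, and let $W=\Spec k[\theta]$ be the affine locus $y=0$.

Represent $P\in J_f(k)$ by a line bundle $\sh N$ of degree $0$, trivialised at $P_\infty$. There is a unique isomorphism $\sh N\otimes\iota^*\sh N\cong\cO_{C_f}$ compatible with the trivialisation. Put
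\[ V_P=\HH^0(W,\sh N|_W),\qquad F_P=\HH^0(C_f,\sh N((2g-1)P_\infty)). \]
Since $\iota$ fixes $W$, we obtain a product $V_P\times V_P\to k[\theta]$. Composing with $\tau$ makes $V_P$ an $f$-space. The space $F_P$ has dimension $g$, and restriction embeds it in $V_P$ because $\deg W>2g-1$.

For $s\in F_P$, let $\ell(s)\in k$ be the value of $sx/y$ at $P_\infty$. The function $s\cdot\iota^*s$ is a polynomial in $x$ of degree at most $2g-1$. As $\iota^*y=-y$, its coefficient of $x^{2g-1}$ is $-\ell(s)^2$. It follows that
\begin{equation}\label{eq_isotropic}
(s,s')=0,\qquad(s,Ts')=-\ell(s)\ell(s')\qquad(s,s'\in F_P).
\end{equation}
For $P=0$ we have $V_0=k[\theta]$ with $\alpha=1$, and $\det F_0$ is spanned by $w_0=1\wedge\theta\wedge\dots\wedge\theta^{g-1}$. More generally, suppose that $P$ is represented by the reduced divisor $D-nP_\infty$, whose Mumford polynomial $U$ is prime to $f$. Then the section $1$ of $\cO(D)$ is a cyclic vector, and $\alpha=(-1)^nU(\theta)$ up to a square.

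The construction works in families. Let $\mathcal B=\Spec\Z[1/2,c_1,\dots,c_{2g+1}]$ parametrise monic polynomials, and let $\mathcal J\to\mathcal B$ be the relative $\Pic^0$ of the universal Weierstrass curve. This group scheme is smooth with geometrically connected fibres, and is proper where $\Delta\neq0$. By \cite[\S3.3]{LT25}, the $V_P$ are the fibres of a vector bundle $\sh V$ on $\mathcal J$ with a perfect pairing and a self-adjoint operator $T$. The $F_P$ are the fibres of a subbundle $\sh F$ with locally free quotient.

\begin{lemma}\label{lem_xi}
Let $\sh D=\det\sh F$. On each $J_f$ we have $\sh D\cong\cO(-\Theta)$. There is an isomorphism $\xi:[2]^*\sh D\to\sh D^{\otimes4}$ on $\mathcal J$ which carries $w_0$ to $w_0^{\otimes4}$ along the zero section.
\end{lemma}

\begin{proof}
The universal line bundle is trivial along $P_\infty$, so twisting it by $P_\infty$ does not change its determinant of cohomology. This determinant is $\sh D$ in degree $2g-1$ and $\cO(-\Theta)$ in degree $g-1$. The same reasoning applies to the generic fibre of $\mathcal J\to\mathcal B$. Since $\Theta$ is symmetric, a normalised $\xi$ exists on that fibre.

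Regard $\xi$ as a rational section of a line bundle on the regular scheme $\mathcal J$. Its divisor is vertical, and the fibres are integral, so the divisor is pulled back from $\mathcal B$. Restriction to the zero section shows that it is zero.
\end{proof}

\subsection{The height formula}\label{subsec_formula}

\begin{definition}
For $M,X\geq2$, let $\cG_M(X)$ be the set of monic irreducible $f\in\Z[x]$ of degree $2g+1$ with the following properties:
\begin{enumerate}
\item The complex roots satisfy $|\omega_i|\leq MX$, and $|\omega_i-\omega_j|\geq X/M$ for $i\neq j$.
\item No square larger than $M$ divides $\Delta(f)$.
\end{enumerate}
\end{definition}

The coefficient of $x^{2g}$ is not required to vanish here.

\begin{proposition}\label{prop_height}
For all $f\in\cG_M(X)$ and $P\in J_f(\Q)$, we have
\[ \hh(P)=\log\covol(F_P\cap V_P^\circ)+\tfrac12g(g+1)\log X+O(1). \]
\end{proposition}

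\begin{proof}
For each place $v$ of $\Q$ and each $P\in J_f(\Q_v)$, we define a norm $\|\cdot\|_v$ on the line $\det F_P$. If $v=p$, its unit ball is $\det(F_P\cap V_P^\circ)$. If $v=\infty$, it is the norm induced by (\ref{eq_norm}), divided by $|w_0|$. For $P\in J_f(\Q)$ and nonzero $w\in\det F_P$, put
\[ h'(P)=\sum_v\log\|w\|_v=\log\covol(F_P\cap V_P^\circ)-\log|w_0|. \]
We have $|f'(\omega_i)|\asymp X^{2g}$, so Vandermonde's formula gives $|w_0|\asymp X^{g(g-1)/2-g^2}=X^{-g(g+1)/2}$. It remains to show that $h'=\hh+O(1)$.

Let $\varepsilon_v(P)$ be the logarithm of the norm of $\xi$ at $P$. Then $4h'(P)-h'(2P)=\sum_v\varepsilon_v(P)$. We consider three kinds of places.

Suppose that $p$ is odd and $p^2\nmid\Delta(f)$. The Weierstrass model over $\Z_p$ is then regular with geometrically integral fibres, so its $\Pic^0$ is the N\'eron model \cite[\S9.5, Theorem 1]{BLR90}. Every $P\in J_f(\Q_p)$ therefore extends to a point of $\mathcal J(\Z_p)$. The pullback of $\sh V$ along this point is a self-dual $T$-stable lattice, which equals $V_P^\circ$ by Lemma \ref{lem_sandwich}. Thus $\|\cdot\|_p$ is the norm given by the model $\sh D$, and $\varepsilon_p=0$ by Lemma \ref{lem_xi}.

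Any other prime $p$ is at most $M$, and $f$ lies in a compact set of separable polynomials over $\Z_p$ depending only on $M$. The pairs $(f,P)$ lie in a compact subset of $\mathcal J(\Q_p)$. The lattice $V_P^\circ$ is the unit ball of the norm $s\mapsto\max_i|N(s)(\omega_i)|_p^{1/2}$, which varies continuously on $\sh V$. Hence, on this compact set, $\|\cdot\|_p$ is within a bounded factor of a fixed continuous metric on $\sh D$. This gives $\varepsilon_p=O(1)$.

Finally, take $v=\infty$, and let $f_1(x)=X^{-2g-1}f(Xx)$. The isomorphism $C_{f_1}\to C_f$ given by $(x,y)\mapsto(Xx,X^{g+1/2}y)$ identifies the spaces $F_P\subset V_P$ for the two curves. It changes $\xi$ and the norms by factors independent of $P$. Since $\varepsilon_\infty(0)=0$ for both curves, it preserves $\varepsilon_\infty$. But $f_1$ lies in a fixed compact set of separable real polynomials, so $\varepsilon_\infty=O(1)$.

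We have shown that $h'(2P)=4h'(P)+O(1)$, uniformly in $f$. For fixed $f$, the same discussion shows that the norms $\|\cdot\|_v$ are bounded metrics, almost all of which come from a model. So $h'$ is a Weil height for $\sh D^\vee\cong\cO(\Theta)$, and
\[ \hh(P)-h'(P)=\sum_{n\geq0}4^{-n-1}\left(h'(2^{n+1}P)-4h'(2^nP)\right)=O(1).\qedhere \]
\end{proof}

\section{Counting pencils with an isotropic sublattice}\label{sec_count}

\begin{definition}
A \emph{marked lattice} for $f\in\cG_M(X)$ is a triple $(L,A,\ell)$, where:
\begin{enumerate}
\item $L$ is a self-dual $T$-stable lattice in an $f$-space $V$ over $\Q$, and $\lambda_1(L)\geq1/M$.
\item $A\subset L$ is a primitive isotropic sublattice of rank $g$.
\item $\ell:A\to\Z$ is linear, and $(a,Ta')=-\ell(a)\ell(a')$ for all $a,a'\in A$.
\end{enumerate}
\end{definition}

Put $\eta_g=\kappa_g-g(g+1)/2$, so that $\eta_1=9/4$ and $\eta_g=g(g+4)/8$ for $g\geq2$. The trivial bound is $\#\cG_M(X)\ll X^{(g+1)(2g+1)}$. In this section we prove the following power saving.

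\begin{theorem}\label{thm_count}
Let $0<\epsilon\leq1/4$. The number of $f\in\cG_M(X)$ that have a marked lattice with $\covol A\leq X^{\eta_g-\epsilon}$ is at most $X^{(g+1)(2g+1)-\epsilon+o(1)}$ as $X\to\infty$.
\end{theorem}

Until \S\ref{subsec_genus1}, we assume that $g\geq2$, write $m=g+2$, and consider only marked lattices with $\covol A\leq X^{\eta_g-\epsilon}$.

\subsection{A module of rank 2}\label{subsec_module}

Fix a marked lattice. Give $L\oplus\Z$ the norm $|(w,z)|^2=|w|^2+Xz^2$, and define
\[ B=\{(w,z)\in L\oplus\Z\mid(w,a)+z\ell(a)=0\text{ for all }a\in A\}. \]
This lattice has rank $m$. Its vectors with $z=0$ form the lattice $A^\perp\subset L$. We have two maps
\[ i,j:A\to B,\qquad i(a)=(a,0),\quad j(a)=(Ta,\ell(a)). \]
The map $i$ is isometric and has primitive image. Since $\ell(a)^2\ll X|a|^2$, the map $j$ has norm $O(X)$. Put $\overline B=B/iA$, and let $E$ be the cokernel of
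\[ xi-j:A\otimes\Q[x]\to B\otimes\Q[x]. \]

\begin{lemma}\label{lem_B}
\begin{enumerate}
\item We have $\covol A^\perp=\covol A$, $\covol\overline B\asymp X^{1/2}$, and $\lambda_1(\overline B)\geq1$.
\item The map $ti-j$ is injective on $A_\bC$ for every $t\in\bC$. The module $E$ is free of rank $2$, and $B\to E$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pairing identifies $L/A^\perp$ isometrically with $A^\vee$, and $\covol L=1$. This gives the first claim, and shows that $A^\perp/A\subset\overline B$ is generated by a vector of length $1$. The quotient $B/A^\perp$ is generated by $(w,1)$, where $w$ maps to $-\ell\in A^\vee$. Its length is $(|\ell|^2+X)^{1/2}$, which is at least $1$ and is $\asymp X^{1/2}$.

(2) A nonzero element of the kernel of $ti-j$ would be an isotropic eigenvector of $T$. There is none, because the eigenlines are pairwise orthogonal and the form is nondegenerate. So $xi-j$ is split injective, and $E$ is free of rank $2$. Every nonzero element of the image of $xi-j$ has positive degree in $x$, which proves the last claim.
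\end{proof}

We view $B$ as a subgroup of $E$, so that $x\cdot i(a)=j(a)$. The next lemma says that short vectors of $B$ cannot remain for long in a submodule of rank $1$.

\begin{lemma}\label{lem_rank_one}
Let $v_1,\dots,v_n\in B$ be linearly independent over $\Q$, but proportional over $\Q(x)$. Then $\max_k|v_k|\gg X^{n-1}$.
\end{lemma}

\begin{proof}
For a polynomial $p$, put $\|p\|=\max_{|t|\leq X}|p(t)|$. In bounded degree we have $\|pp'\|\asymp\|p\|\|p'\|$ and $|p(\omega_k)|\ll\|p\|$. If $p\in\Z[x]$ is nonzero, then $\|p\|\geq X^{\deg p}$.

Consider the $\Q[x]$-bilinear form $N(w,w')-zz'f$ on $B\otimes\Q[x]$. It pairs $(xi-j)a$ with $(w',z')\in B$ to give $f\cdot((a,w')+\ell(a)z')=0$. It therefore induces a quadratic form $N_E:E\to\Q[x]$. For nonzero $v\in B$, the polynomial $N_E(v)$ is nonzero, has integer coefficients and degree at most $2g+1$, and satisfies $\|N_E(v)\|\ll X^{2g}|v|^2$.

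Write $v_k=p_ke$, with $e\in E$ and $p_k\in\Q[x]$. Scale $e$ so that $N_E(e)$ has integer coefficients and squarefree content. As $N_E(v_k)=p_k^2N_E(e)$, Gauss's lemma gives $p_k\in\Z[x]$.

We claim that $\|N_E(e)\|\gg X^{2g}$. The map $(w,z)\mapsto w$ induces a $\Q[x]$-linear map $E\to V$, where $x$ acts on $V$ by $T$. The image $\bar e$ of $e$ satisfies $N(\bar e)\equiv N_E(e)\bmod f$, so $\bar e\in V^\circ$. If $\bar e=0$, then $f$ divides $N_E(e)$, and the claim is clear. Otherwise, Lemma \ref{lem_sandwich} and the bound $\lambda_1(L)\gg1$ give $|\bar e|\gg1$, and the claim follows from (\ref{eq_norm}).

Hence $|v_k|\gg\|p_k\|\geq X^{\deg p_k}$. Since the $p_k$ are linearly independent, one of them has degree at least $n-1$.
\end{proof}

\subsection{The lattice of products}

Let $\Lambda$ be the image of $\Sym^2B$ in $\Sym^2_{\Q[x]}E$, with the quotient norm. Write $iA\cdot B\subset\Sym^2B$ for the kernel of the map to $\Sym^2\overline B$.

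\begin{lemma}\label{lem_Lambda}
\begin{enumerate}
\item The lattice $\Lambda$ has rank $3g+3$, and
\[ \covol\Lambda\gg(\covol A)^4X^{(g+3)/2-g(g-1)/2}. \]
\item If $S\in iA\cdot B$, then $xS\in\Lambda$. If $S\in(iA\cdot B)_\R$, then $xS\in\Lambda_\R$ and $|xS|\ll X|S|$.
\item There is a constant $c_0>0$ such that, if $\lambda_k(\Lambda)<c_0$, then $k<3g+3$ and $\lambda_{k+1}(\Lambda)\ll X\lambda_k(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel $K$ of $\Sym^2B\to\Lambda$ contains the image of
\[ \rho:{\textstyle\bigwedge^2}A\to\Sym^2B,\qquad a\wedge a'\mapsto i(a)j(a')-i(a')j(a). \]
We check that $\rho$ is injective. Regard $\omega\in\ker\rho$ as an antisymmetric tensor, and let $A_0\subset A_\Q$ be the smallest subspace with $\omega\in A_0\otimes A_0$. The relation $\rho(\omega)=0$ says that $(i\otimes j)\omega=(j\otimes i)\omega$. As $i$ and $j$ are injective, this gives $iA_0=jA_0$, so $A_0$ is $T$-stable. Since $T$ has no isotropic eigenvector, $A_0=0$.

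Thus $K$ has rank at least $g(g-1)/2$, and $\Lambda$ has rank at most $3g+3$. Lemma \ref{lem_freiman}, applied to $B_\Q$, shows that equality holds. The image of $\rho$ therefore has finite index in $K$. As $\rho$ has norm $O(X)$, we get $\covol K\ll X^{g(g-1)/2}(\covol A)^{g-1}$. On the other hand, Lemma \ref{lem_B} gives $\covol\Sym^2B\asymp(X^{1/2}\covol A)^{g+3}$. Dividing gives the bound.

(2) Write $S=\sum_ki(a_k)\beta_k$, so that $xS=\sum_kj(a_k)\beta_k$. For the first claim, take the $a_k$ in $A$ and the $\beta_k$ in $B$. For the second, take the $a_k$ orthonormal and $|\beta_k|\ll|S|$.

(3) The proof of (1) shows that $K\subset iA\cdot B$. We thus have a map $\Lambda\to\Sym^2\overline B$ of norm $O(1)$. Since $\lambda_1(\Sym^2\overline B)\gg1$, it kills every $\psi\in\Lambda$ of length less than a suitable $c_0$. For such $\psi$, part (2) gives $x\psi\in\Lambda$ and $|x\psi|\ll X|\psi|$.

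Apply this to $k$ independent vectors of length at most $\lambda_k(\Lambda)$. Their $\Q$-span is not stable under $x$, because $\Sym^2E$ is a free $\Q[x]$-module. This produces one more independent vector, of length $O(X\lambda_k(\Lambda))$.
\end{proof}

\subsection{Recovering $f$ from the pencil}\label{subsec_pencil}

Let $\widetilde L$ be a second copy of $L\oplus\Z$, regarded as dual to the first through the pairing $(v,w)+zz'$. Its norm is given by $|v|^2+z^2/X$. As in \cite[\S3.5]{LT25}, it carries the quadratic forms
\[ q_1(v,z)=(v,v),\qquad q_2(v,z)=(v,Tv)+z^2, \]
of norms $O(1)$ and $O(X)$. We embed $A$ in $\widetilde L$ by $a\mapsto(a,\ell(a))$. Then both forms vanish on $A$, and $B=(\widetilde L/A)^\vee$. The maps $A\to B$ given by the two associated bilinear forms are $i$ and $j$.

For a linear retraction $\pi:\widetilde L_\R\to A_\R$, define $S_1,S_2\in\Sym^2B_\R$ by $S_k(u)=q_k(u-\pi u)$. Put
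\[ \phi=xS_1-S_2\in(\Sym^2E)\otimes_\Q\R, \]
and let $\overline S_1$ be the image of $S_1$ in $\Sym^2\overline B_\R$.

\begin{lemma}\label{lem_phi}
\begin{enumerate}
\item The elements $\phi$ and $\overline S_1$ do not depend on $\pi$. For one choice of $\pi$ we have $S_1,S_2\in\Sym^2B$. For another we have $|S_1|\ll1$ and $|S_2|\ll X$.
\item The discriminant of $\phi$ is a nonzero rational multiple of $f$. At most four automorphisms of $E$ fix $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding $\sum a_k\otimes\beta_k\in(A\otimes B)_\R$ to $\pi$ changes $S_1$ by $-2\sum i(a_k)\beta_k$ and $S_2$ by $-2\sum j(a_k)\beta_k$. This affects neither $\phi$ nor $\overline S_1$. The two choices are an integral retraction, which exists because $A$ is primitive, and the orthogonal projection.

(2) Consider the form $xq_1-q_2$ on $\widetilde L\otimes\Q[x]$, which has determinant $\pm f$. The submodule $A\otimes\Q[x]$ is isotropic. The quotient of its orthogonal complement by itself is $E^\vee$, and the induced form is $\phi$. Since $xi-j$ is split injective, the whole module is the orthogonal sum of $(E^\vee,\phi)$ and a hyperbolic module. So $\phi$ has discriminant $cf$ for some $c\in\Q^\times$.

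An automorphism fixing $\phi$ has determinant $\pm1$. If the determinant is $1$, it lies in a torus, and its eigenvalues are $p\pm q\sqrt{cf}$ with $p\in\Q[x]$, $q\in\Q(x)$, and $p^2-1=cfq^2$. As $\deg f$ is odd, this forces $q=0$, and the automorphism is $\pm1$.
\end{proof}

We can now bound the number of polynomials in terms of successive minima. For a marked lattice, define tuples $\mu$, $\nu$, $\gamma$ of lengths $g$, $m$, $3g+3$ by
\[ \lambda_k(A)=X^{\mu_k},\qquad\lambda_k(B)=X^{\nu_k},\qquad\lambda_k(\Lambda)=X^{1+\gamma_k}. \]
For two tuples $\alpha$ and $\beta$, put $D(\alpha,\beta)=\sum_{k,l}(\alpha_k-\beta_l)^+$. The \emph{exponent} of the marked lattice is
\[ \mathsf e=D(\mu,\nu)+D(\mu+1,\nu)-D(\mu,\mu)-D(\nu,\nu)+\sum_k\gamma_k^-. \]

\begin{proposition}\label{prop_count_by_exponent}
The number of polynomials in Theorem \ref{thm_count} is $\ll(\log X)^{2g+2}\sup X^{\mathsf e}$, where the supremum is over all marked lattices with $\covol A\leq X^{\eta_g-\epsilon}$.
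\end{proposition}

\begin{proof}
Choose a marked lattice for each $f$. The minima of $A$ and $B$ lie between $1/M$ and $X^{O(1)}$. At the cost of a factor $O((\log X)^{2g+2})$, we may assume that each of them lies in a given dyadic interval.

From a reduced basis $(v_k)$ of $B$ we obtain others, of the form $v_k+\sum_{l<k}n_{kl}v_l$ with integers $|n_{kl}|\leq X^{\nu_k-\nu_l}$. The same applies to $A$. Each $f$ thus has at least $X^{D(\mu,\mu)+D(\nu,\nu)}$ pairs of reduced bases.

A pair of bases identifies $A$ with $\Z^g$ and $B$ with $\Z^m$. It turns $i$ and $j$ into integer matrices, and $\phi$ into an element of the module $\Sym^2E$ that they define. By Lemma \ref{lem_phi}(2), the triple $(i,j,\phi)$ determines $f$. Two pairs of bases giving the same triple differ by an automorphism of $E$ fixing $\phi$, so at most four pairs give any one triple.

The $(l,k)$ entries of $i$ and $j$ are $O(X^{\mu_k-\nu_l})$ and $O(X^{1+\mu_k-\nu_l})$, respectively. There are therefore $O(X^{D(\mu,\nu)+D(\mu+1,\nu)})$ possibilities for $(i,j)$.

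Fix $(i,j)$. This fixes $\overline B$ and $\Lambda$ as groups. The norms on $\Z^m$ coming from different marked lattices agree up to bounded factors, and hence so do the norms on $\overline B$ and $\Lambda$. By Lemma \ref{lem_phi}(1), the element $\overline S_1$ is a vector of length $O(1)$ in $\Sym^2\overline B$. By Lemma \ref{lem_B}(1), there are $O(1)$ possibilities for it.

Suppose that $\phi$ and $\phi'$ arise with the same $\overline S_1$. Then
\[ \phi-\phi'=x(S_1-S_1')-(S_2-S_2'),\qquad S_1-S_1'\in(iA\cdot B)_\R. \]
Apply Lemma \ref{lem_Lambda}(2). Integral retractions show that $\phi-\phi'\in\Lambda$, and orthogonal ones show that $|\phi-\phi'|\ll X$. Hence there are $O(X^{\sum\gamma_k^-})$ possibilities for $\phi$. Dividing the number of triples by the number of pairs of bases completes the proof.
\end{proof}

\subsection{Bounding the exponent}

For $g\geq2$, Theorem \ref{thm_count} follows from Proposition \ref{prop_count_by_exponent} and the next result.

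\begin{proposition}\label{prop_exponent}
Along any sequence of marked lattices with $X\to\infty$ and $\covol A\leq X^{\eta_g-\epsilon}$, we have $\limsup\mathsf e\leq(g+1)(2g+1)-\epsilon$.
\end{proposition}

We prepare for the proof. Choose a reduced basis $v_1,\dots,v_m$ of each $B$. Let $n<m$ be the largest index such that $v_1,\dots,v_n$ are proportional over $\Q(x)$. The tuples $\mu$ and $\nu$ are bounded. So is $\gamma$: it is bounded above because the products $v_kv_l$ generate $\Lambda$, and below by Lemma \ref{lem_Lambda}(3).

After passing to a subsequence, we may assume that $n$ is constant and that the three tuples converge. From now on, $\mu$, $\nu$, $\gamma$ and $\mathsf e$ denote the limits. Put $\eta=\sum\mu_k$. Then $\mu_k\geq\nu_k$ for $k\leq g$, all the $\nu_k$ are nonnegative, and
\begin{equation}\label{eq_sum_nu}
\sum_k\nu_k=\eta+\frac12\leq\frac{m^2}{8}-\epsilon.
\end{equation}
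For $t\geq0$, put
\[ b(t)=\#\{k\mid\nu_k\leq t\},\qquad d(t)=m-b(t). \]
Let $r(t)$ be $0$ if $b(t)=0$, be $1$ if $1\leq b(t)\leq n$, and be $2$ if $b(t)>n$. Finally, put
\[ s=\sum_k(\tfrac12-\nu_k)^+=\int_0^{1/2}b(t)\,dt,\qquad\sigma=\frac{g^2-4}{8}. \]
By (\ref{eq_sum_nu}),
\begin{equation}\label{eq_mass}
\int_{1/2}^\infty d(t)\,dt=\sum_k\nu_k-\frac m2+s\leq\sigma+s-\epsilon.
\end{equation}

\begin{lemma}\label{lem_n}
Either $5n\leq m+2$, or $(m,n)=(7,2)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem_rank_one} gives $\nu_k\geq\min(k,n)-1$. Summing over $k$, we find $(n-1)(m-n/2)<m^2/8$. The left-hand side increases with $n$ on $[1,m]$. For $4\leq m\leq6$ this forces $n=1$, and for $m=7$ it forces $n\leq2$. At $n=(m+3)/5$ the left-hand side equals $(m-2)(9m-3)/50$, which exceeds $m^2/8$ for $m\geq8$.
\end{proof}

The next lemma measures the fall in the number of matrices when $B$ is skew.

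\begin{lemma}\label{lem_matrices}
We have $\mathsf e=4\eta+g^2+g+R_1+R_2+\sum_k\gamma_k^-$, where
\[ R_1\leq\min(s,g/2),\qquad R_2\leq-\int_0^{1/2}b(t)d(t)\,dt-\int_{1/2}^\infty r(t)d(t)\,dt. \]
\end{lemma}

\begin{proof}
We have $\sum_{k,l}(\mu_k-\nu_l)=m\eta-g(\eta+\frac12)=2\eta-g/2$. Using $t^+=t+(-t)^+$, we obtain the stated identity with
\[ R_1=D(\nu,\mu)-D(\mu,\mu),\qquad R_2=D(\nu,\mu+1)-D(\nu,\nu). \]

For $t\geq0$, count vectors of length at most $X^{-t}$ in the exact sequence $0\to\overline B^\vee\to B^\vee\to A^\vee\to0$. By Lemma \ref{lem_B}(1), a ball of this radius contains $O(X^{(1/2-t)^+})$ points of $\overline B^\vee$. In the limit,
\[ \sum_l(\nu_l-t)^+\leq\sum_l(\mu_l-t)^++(\tfrac12-t)^+. \]
Taking $t=\mu_k$ and summing gives $R_1\leq\sum_k(\frac12-\mu_k)^+\leq\min(s,g/2)$.

Next, let $a(t)=\#\{k\mid\mu_k+1\leq t\}$. Then
\[ R_2=-\int_0^\infty(b(t)-a(t))d(t)\,dt, \]
and $a(t)=0$ for $t<1$. It suffices to show that $b(t)\geq a(t)+r(t)$ whenever $t$ differs from all the $\nu_k$ and $\mu_k+1$.

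The determinant formed from $xi-j$ and the two columns $v_1,v_{n+1}$ is a nonzero polynomial of degree at most $g$. Choose $x_0\in\{0,\dots,g\}$ at which it does not vanish. The map $x_0i-j$ is injective and has norm $O(X)$. For large $X$, it therefore sends the first $a(t)$ vectors of a reduced basis of $A$ to independent vectors in the span of $v_1,\dots,v_{b(t)}$. This span also contains $r(t)$ of the vectors $v_1,v_{n+1}$, and these are independent modulo the image of $x_0i-j$.
\end{proof}

\begin{lemma}\label{lem_large_minima}
Suppose that $\gamma_g<0$. Then $\sum_k\gamma_k^+\leq\int_{1/2}^\infty w(t)\,dt$ for a function $w$ such that $w(t)\leq4m-2$ for all $t$, and
\[ w(t)\leq3d(t)+\min\left(3d(t),\tfrac12d(t)(d(t)+1)\right)\qquad\text{if }r(t)=2. \]
\end{lemma}

\begin{proof}
Build a basis of $\Lambda_\Q$ out of products $v_kv_l$ in stages, so that after stage $b$ we have a basis for the span of the products with $k,l\leq b$. Suppose that $b>n$, and put $d=m-b$. By Lemma \ref{lem_freiman}, at most $(3m-3)-(3b-3)=3d$ basis elements have an index greater than $b$. At most $d(d+1)/2$ of them have both indices greater than $b$.

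Order the basis by increasing $\nu_k+\nu_l$. If $v_kv_l$ is its $p$-th element, then $\gamma_p\leq\nu_k+\nu_l-1$, and so
\[ \gamma_p^+\leq(\nu_k-\tfrac12)^++(\nu_l-\tfrac12)^+. \]
Only the last $2g+3=2m-1$ values of $p$ contribute to $\sum\gamma_p^+$. We may therefore take $w(t)$ to be the number of indices greater than $b(t)$, counted with multiplicity, among the last $2m-1$ basis elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_exponent}]
Let $u$ be the number of negative $\gamma_k$. Suppose first that $u\leq g-1$. By Lemma \ref{lem_Lambda}(3), the inequality $\gamma_k<-1$ implies $\gamma_{k+1}\leq\gamma_k+1$. Descending induction from $\gamma_{u+1}\geq0$ gives $\gamma_k\geq-(u+1-k)$ for $k\leq u$. Thus $\sum\gamma_k^-\leq g(g-1)/2$, and Lemma \ref{lem_matrices} yields
\[ \mathsf e\leq4\eta+g^2+g+\frac g2+\frac{g(g-1)}2\leq2g^2+3g=(g+1)(2g+1)-1. \]

Now suppose that $u\geq g$. Lemma \ref{lem_Lambda}(1) gives $\sum\gamma_k\geq4\eta-\frac12g^2-2g-\frac32$. Since $\gamma_k^-=\gamma_k^+-\gamma_k$, we obtain
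\[ \mathsf e\leq\tfrac32g^2+3g+\tfrac32+R,\qquad\text{where }R=R_1+R_2+\sum_k\gamma_k^+. \]
It is therefore enough to prove that
\begin{equation}\label{eq_goal}
R\leq4\sigma+\tfrac32-\epsilon.
\end{equation}
Let $d_0=\#\{k\mid\nu_k\geq\frac12\}$, and put $\Phi=w-rd$. We have $d(t)\geq d_0$ for $t<\frac12$, and $d(t)\leq d_0$ for $t>\frac12$. Lemmas \ref{lem_matrices} and \ref{lem_large_minima} give
\begin{equation}\label{eq_R}
R\leq(1-d_0)s+\int_{1/2}^\infty\Phi(t)\,dt.
\end{equation}
We divide into three cases.

\emph{Case 1: $d_0\geq5$ or $d_0\geq m-1$.} If $r=0$, then $\Phi\leq4m-2\leq4d$. If $r=2$, then $\Phi\leq6d-2d=4d$. If $r=1$, then
\[ \Phi\leq4m-2-d=4d+(5b-m-2). \]
By Lemma \ref{lem_n}, we have $\Phi\leq4d$ everywhere, unless $(m,n)=(7,2)$. Outside this exception, (\ref{eq_mass}) and (\ref{eq_R}) give $R\leq4\sigma+(5-d_0)s$. The last term is at most $0$ if $d_0\geq5$. It is at most $1$ if $d_0\geq m-1$, because then $d_0\geq3$ and $s\leq\frac12$.

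If $(m,n)=(7,2)$, then $d_0\geq5$. The bound $\Phi\leq4d$ can fail only where $d=5$, and there only by $1$. By (\ref{eq_sum_nu}), this happens on a set of measure at most $49/40$. So $R\leq4\sigma+49/40$. As $\epsilon\leq1/4$, we obtain (\ref{eq_goal}) in both situations.

\emph{Case 2: $2\leq d_0\leq\min(4,m-2)$.} For $t>\frac12$ we have $b(t)\geq\max(2,m-4)$, which exceeds $n$ by Lemma \ref{lem_n}. Hence $r=2$, and $\Phi\leq d(d+3)/2\leq d(d_0+3)/2$. Now (\ref{eq_mass}) and (\ref{eq_R}) give
\[ R\leq(1-d_0)s+\frac{d_0+3}{2}(\sigma+s-\epsilon)\leq4\sigma+\frac{5-d_0}{2}(s-\sigma)-\epsilon. \]
Here $s\leq(m-d_0)/2\leq g/2$, so $s-\sigma\leq1-(g-2)^2/8\leq1$. Since $0<(5-d_0)/2\leq3/2$, this proves (\ref{eq_goal}).

\emph{Case 3: $d_0\leq1$.} For large $X$, the vectors $v_1,\dots,v_{m-1}$ are shorter than $X^{1/2}$. They have $z=0$, and so form a basis of $A^\perp$. Lemma \ref{lem_B}(1) then shows that $\nu_m=\frac12$. Thus $d_0=1$, and $\Phi(t)=0$ for $t>\frac12$. By (\ref{eq_R}), we have $R\leq0\leq4\sigma$, which implies (\ref{eq_goal}).
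\end{proof}

\subsection{The case $g=1$}\label{subsec_genus1}

In genus $1$ it is more efficient to fix the isotropic vector and count binary quartic forms.

\begin{proof}[Proof of Theorem \ref{thm_count} for $g=1$]
All the minima of $L$ are $\asymp1$. In a reduced basis, the ternary form $Q(v)=(v,v)$ is thus one of $O(1)$ forms, and $Q'(v)=(v,Tv)$ has integer coefficients of size $O(X)$. The pair $(Q,Q')$ determines $f$. Fix $Q$, and fix a parametrisation of the conic $Q=0$ by integral binary quadratic forms.

Let $a$ generate $A$, and suppose that $|a|\asymp H$. Then $a$ corresponds to a point of $\mathbb P^1(\Q)$ of multiplicative height $\asymp H^{1/2}$. There are $O(H)$ possibilities for $a$, and $O(X^{1/2}H)$ for $\ell(a)$.

Given these, the difference of two possible forms $Q'$ vanishes at $a$. Its pullback to $\mathbb P^1$ is an integral binary quartic with coefficients $O(X)$, divisible by a given primitive linear form of size $\asymp H^{1/2}$. The cubic cofactor has integer coefficients of size $O(X/H^{1/2})$, so there are $O(1+X^4/H^2)$ such quartics. The kernel of the pullback is spanned by $Q$, which contributes a further factor $O(X)$. The number of forms $Q'$ is therefore
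\[ \ll H\cdot X^{1/2}H\cdot(1+X^4/H^2)\cdot X=X^{3/2}H^2+X^{11/2}. \]
Summing over dyadic $H\ll X^{9/4-\epsilon}$ gives $O(X^{6-2\epsilon}+X^{11/2}\log X)$, which suffices.
\end{proof}

\section{Applications to heights}\label{sec_applications}

\subsection{A family of large density}

The next proposition gathers the statistical results that we take from the literature.

\begin{proposition}\label{prop_density}
Let $\delta>0$. There is an $M$ such that, for large $X$, all but at most $\delta\,\#\cF(X)$ of the polynomials $f\in\cF(X)$ have the following properties:
\begin{enumerate}
\item $f\in\cG_M(X)$.
\item $J_f(\Q)$ is torsion-free.
\item For every $P\in J_f(\Q)-2J_f(\Q)$, the space $V_P$ contains a self-dual $T$-stable lattice $L$ with $\lambda_1(L)\geq1/M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Reducible polynomials have density $0$. The rescaled coefficients $c_i/X^i$ become equidistributed in a box, in which the locus $\Delta=0$ is closed and has measure $0$. So the conditions on the roots fail on a set whose upper density tends to $0$ as $M\to\infty$.

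The upper density of the $f$ such that $p^2\mid\Delta(f)$ for some prime $p>Y$ tends to $0$ as $Y\to\infty$. This follows from the tail estimate of Bhargava, Shankar, and Wang \cite{BSW22}; see the proof of \cite[Proposition 5.12]{LT25} for the present family. For each $p\leq Y$, the density of the $f$ with $p^k\mid\Delta(f)$ tends to $0$ as $k\to\infty$. These two facts give the condition on square divisors.

(2) Torsion points have canonical height $0$, so this is contained in Theorem \ref{thm_LT}; see also \cite[\S8]{PS14}.

(3) Bhargava and Gross \cite{BG13} inject $J_f(\Q)/2J_f(\Q)$ into the set of rational orbits of self-adjoint operators with characteristic polynomial $f$ on the split quadratic space of dimension $2g+1$. The image of $0$ is called distinguished, and the other orbits are called irreducible. For irreducible $f$, the orbit of $P$ is the one with $\alpha=(-1)^{\deg U}U(\theta)$. By \S\ref{subsec_construction}, the corresponding $f$-space is $V_P$.

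This orbit has a representative preserving the standard self-dual lattice \cite[Theorem 4.10]{LT24}, which gives $L\subset V_P$. There are $O(\#\cF(X))$ irreducible integral orbits of height at most $X$. With the norm (\ref{eq_norm}), their lattices become equidistributed in a locally symmetric space of finite volume \cite[Theorem 3.8]{LT24}. Consequently, the upper density of the $f$ having an irreducible integral orbit with $\lambda_1(L)<1/M$ tends to $0$ as $M\to\infty$ \cite[Corollary 3.11]{LT24}.
\end{proof}

\subsection{Lower bounds for the canonical and naive heights}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $\epsilon\leq1/4$. Fix $\delta>0$, and take $M$ as in Proposition \ref{prop_density}. Let $\mathcal E(X)$ be the set of $f\in\cF(X)$ that have the three properties listed there, and for which some nonzero $P\in J_f(\Q)$ satisfies $\hh(P)<(\kappa_g-\epsilon)\log X$. Since $\delta$ is arbitrary, it suffices to show that $\#\mathcal E(X)=o(X^{g(2g+3)})$.

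Let $f\in\mathcal E(X)$, and let $P$ be a nonzero point of least canonical height. As $J_f(\Q)$ is torsion-free, $P\notin2J_f(\Q)$. Take $L\subset V_P$ as in property (3), and put $A=F_P\cap L$. By (\ref{eq_isotropic}), we have $\ell(a)^2\in\Z$, and so $\ell(a)\in\Z$, for all $a\in A$. Thus $(L,A,\ell)$ is a marked lattice.

By Lemma \ref{lem_sandwich}, the index of $A$ in $F_P\cap V_P^\circ$ is bounded. Proposition \ref{prop_height} gives $\covol A\ll X^{\eta_g-\epsilon}$, so $\covol A\leq X^{\eta_g-\epsilon/2}$ once $X$ is large.

For an integer $0\leq t\leq X$, replace $T$ by $T+t$. This changes neither the norm on $L$ nor the form $(a,Ta')$ on $A$. So $(L,A,\ell)$ is also a marked lattice for $f(x-t)\in\cG_{M+1}(X)$. Distinct pairs $(f,t)$ give distinct polynomials, because $f$ has no term in $x^{2g}$. Theorem \ref{thm_count} now yields
\[ X\cdot\#\mathcal E(X)\leq X^{(g+1)(2g+1)-\epsilon/2+o(1)}. \]
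Since $(g+1)(2g+1)-1=g(2g+3)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_naive}]
Let $f\in\cF(X)\cap\cG_M(X)$ and $P\in J_f(\Q)$. The isomorphism $\sh N\otimes\iota^*\sh N\cong\cO_{C_f}$ identifies the $f$-space $V_{2P}$ with $V_0=\Q[\theta]$. It carries $F_{2P}$ to the subspace denoted $\Psi(P)$ in \cite[\S3.1]{LT25}.

By definition, $h(P)$ is the height of the pure spinor of $\Psi(P)$, in the co-ordinates given by the basis $p_0,\dots,p_{2g}$ of \cite[\S2.1]{LT25}. In this basis, the quadratic form and the spinor embedding do not depend on $f$. The Pl\"ucker line bundle is the square of the spinor line bundle \cite[\S2.3]{LT25}, so the Pl\"ucker co-ordinates of $\Psi(P)$ have height $2h(P)+O(1)$.

The explicit formulae for the $p_k$ show that $2p_k\in\Z[\theta]\subset V_0^\circ$ and $|p_k|\ll X^{k-g}$. A wedge product of $g$ of them therefore has norm $O(X^{g(g+1)/2})$, and
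\[ \log\covol(F_{2P}\cap V_{2P}^\circ)\leq2h(P)+\tfrac12g(g+1)\log X+O(1). \]
Applying Proposition \ref{prop_height} to $2P$, we obtain
\[ h(P)\geq2\hh(P)-\tfrac12g(g+1)\log X-O(1). \]
If $f$ has the properties of Proposition \ref{prop_density} and lies outside the set $\mathcal E(X)$ of the previous proof, then $\hh(P)\geq(\kappa_g-\epsilon)\log X$ for every $P\neq0$. Since $\delta$ and $\epsilon$ are arbitrary, the result follows.
\end{proof}

\end{document}
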